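\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\a{\alpha}\def\d{\delta}\def\l{\lambda}\def\o{\omega}\def\e{\varepsilon}
\def\ot{\otimes}\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Multiplicity-free restrictions]{Multiplicity-free restrictions from orthogonal and symplectic groups to subgroups of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liebeck, Seitz and Testerman classified the irreducible modules of an orthogonal or symplectic group that are multiplicity-free on an irreducible subgroup of type $A$. We give a short proof. It rests on the fact that repeated composition factors persist when columns, or (within a range) rows, are added to the Young diagram of the highest weight. This leaves finitely many calculations, which are done by hand. We also find one example, for $A_7<D_{35}$, that is missing from the original list.
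\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic zero, and call a module for a reductive group over $K$ \emph{multiplicity-free} (MF) when no two of its composition factors are isomorphic. Liebeck, Seitz and Testerman have undertaken to list the triples $(X,Y,V)$ in which $X<Y$ are simple algebraic groups and $V$ is an irreducible $Y$-module that is MF on $X$. They treat $X=A_1$ in \cite{LST}, two groups of type $A$ in \cite{MF}, and $X$ of type $A$ inside $Y$ of type $B$, $C$ or $D$ in \cite{MF2}. This paper gives a short proof of the last of these results. Below, $\o_i$ and $\l_i$ denote the fundamental weights of $X$ and of $Y$.

\begin{theorem}\label{main}
Let $X=A_{l+1}$ with $l\ge0$, and let $W=V_X(\d)$ be self-dual. Suppose that the image of $X$ in $Y=SO(W)$ or $Sp(W)$ is a proper subgroup, and let $\l\ne0,\l_1$ be a dominant weight of $Y$. Then $V_Y(\l)\downarrow X$ is MF if and only if $\l,\d$ appear in Table \ref{t1} or Table \ref{t2}.
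\end{theorem}

\begin{table}[ht]
\caption{Families, for $l\ge1$}\label{t1}
$\begin{array}{|l|l|}\hline
\l&\d\\ \hline
\l_2,\ 2\l_1& b\o_{s+1}\ (l=2s),\quad \o_1+\o_{l+1},\quad \o_s+\o_{s+1}\ (l=2s-1)\\
\l_2& 2\o_1+2\o_{l+1},\quad \o_2+\o_l\ (l\ge3)\\
\l_3,\ 3\l_1&\o_1+\o_{l+1}\\ \hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Further examples in small rank}\label{t2}
$\begin{array}{|l|l|l|l|}\hline
X&\d&Y&\l\\ \hline
A_1&3,\ 4&C_2,\ B_2&c\l_1,\,c\l_2\ (c\le5),\ \l_1+\l_2,\ \l_1+2\l_2,\ 2\l_1+\l_2\\
&5&C_3&\l_2,\ \l_3,\ 2\l_1,\ 3\l_1\\
&6&B_3&\l_2,\ \l_3,\ 2\l_1,\ 3\l_1,\ \l_1+\l_3,\ 2\l_3\\
&2n-1\ (n\ge4)&C_n&\l_2,\ 2\l_1,\ \l_3\ (n\le5),\ \l_n\ (n\le5)\\
&2n\ (n\ge4)&B_n&\l_2,\ 2\l_1,\ \l_n\ (n\le8)\\ \hline
A_2&\o_1+\o_2&D_4&\l_2,\ c\l_i\ (c\le5),\ \l_i+\l_j\quad(i,j\in\{1,3,4\})\\
A_3&2\o_2&D_{10}&\l_2,\ \l_3,\ 2\l_1,\ 3\l_1,\ \l_9,\ \l_{10}\\
A_5&\o_3&C_{10}&\l_i,\ c\l_1\ (c\le5),\ 2\l_2,\ 2\l_1+\l_2,\\
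&&&\l_1+\l_i\ (i=2,3,4,10)\\
A_7&\o_4&D_{35}&\l_3,\ \l_4,\ 3\l_1,\ 4\l_1,\ \l_{34},\ \l_{35},\ \l_1+\l_2\ (\dagger)\\
A_9&\o_5&C_{126}&\l_3,\ 3\l_1\\
A_{11}&\o_6&D_{462}&\l_3,\ 3\l_1\\
A_{13}&\o_7&C_{1716}&\l_3\\ \hline
\end{array}$
\end{table}

This is \cite[Theorem 1]{MF2} with one correction. The entry $(\dagger)$ is absent from the arXiv text of \cite{MF2}, where the last lemma of Section 10 discards it after a machine calculation. The module is in fact MF, and its eight factors are displayed in \eqref{new}.

The proof in \cite{MF2} is an induction on the rank. It takes its candidates for $\l$ from the full classification in \cite{MF}, and eliminates them in turn using parabolic levels and Magma. Our proof needs neither that induction nor that classification. From these three papers we assume only the case $X=A_1$, which \cite{MF2} also takes from \cite{LST}, and the known examples listed in Lemma \ref{known}. All further calculations are by hand.

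The method is to find a few repeated factors and propagate them. Adding columns to $\l$, or enlarging $\d$, is a familiar semigroup argument. It is used by Stembridge \cite{St} for tensor products, and by Bessenrodt, Bowman and Paget \cite{BBP} for plethysms, and we follow their strategy. However, it says nothing about the fundamental weights $\l_i$, whose number is unbounded. For these we prove that one may also add rows to $\l$ (Proposition \ref{rows}), by combining Gelfand's trick with a Lefschetz argument. The closest earlier idea known to us is that of Guralnick and Tiep \cite{GT}, who compare the endomorphisms of consecutive exterior powers in order to propagate reducibility.

Sections 2--4 contain the general tools. Sections 5--8 deal with the weights $\d$ having at most two nonzero labels, and Section 9 finishes the proof.

\section{General setup}

From now on $X=SL(E)$, where $\dim E=N=l+2\ge3$, and $m=N/2$ when $N$ is even. Dominant weights of $X$ are written as partitions with $N$ parts, zeros allowed, taken modulo $(1^N)$. A string such as $4221$ lists the parts of a partition $\nu$, not Dynkin labels, and also stands for the module $V(\nu)=S^\nu E$. We write $\nu'$ for the conjugate partition, $\ell(\nu)$ for the number of nonzero parts, and $\nu\cup\kappa$ for the union of the multisets of parts. Put $\eta_j=\o_j+\o_{N-j}$ for $1\le j\le N/2$, and $\theta=\eta_1$. The group $Y$ is symplectic exactly when $N\equiv2 \pmod 4$ and the coefficient of $\o_m$ in $\d$ is odd.

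We take $Y$ to be simply connected, of rank $n$. Set $n_0=n$, $n-1$ or $n-2$ in type $C$, $B$ or $D$; the $\l_i$ with $i>n_0$ are the \emph{spin weights}. A partition $\pi$ with $\ell(\pi)\le n_0$ is identified with the weight $\sum_j\l_{\pi'_j}$, and $[\pi]$ denotes $V_Y(\pi)$. We call $\l$ \emph{good} if $V_Y(\l)\downarrow X$ is MF, and \emph{bad} otherwise.

Besides the rules of Weyl, Pieri and Littlewood--Richardson, we use the following.

(a) \emph{Littlewood's restriction rule} \cite[\S25.3]{FH}. If $2\ell(\pi)\le\dim F$, the irreducible module of shape $\sigma$ for $O(F)$ or $Sp(F)$ occurs in $S^\pi F$ with multiplicity $\sum_\beta c^\pi_{\sigma\beta}$, where $\beta$ has even rows or even columns respectively. For $|\pi|=k$, all factors of $S^\pi W-[\pi]$ occur in $W^{\ot(k-2)}$.

(b) \emph{Symplectic formulae} \cite[\S\S24.2, 25.3]{FH}. In type $C$, the module $[\pi]\ot W$ is the sum of the $[\sigma]$ with $\sigma$ obtained by adding or removing a box. Put $P_i=V_Y(\l_i)$, $P_0=K$, $P_{n+1}=0$ and $S_i=S^iW$. In the representation ring, for $a\ge b\ge2$,
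\begin{align}
V_Y(\l_a+\l_b)&=P_a(P_b+P_{b-2})-(P_{a+1}+P_{a-1})P_{b-1},\label{JT}\\
[33]&=S_3(S_3+S_1)-(S_4+S_2)S_2.\label{JT2}
\end{align}

(c) \emph{Multiplicity spaces}. For $|\nu|=k|\d|$, let $M(\d,\nu)=\Hom_{GL(E)}(V(\nu),V(\d)^{\ot k})$. This $\mathfrak S_k$-module does not depend on $N\ge\ell(\nu)$. The multiplicity in it of the Specht module $\pi$ equals that of $V(\nu)$ in $S^\pi V(\d)$. By \cite[I.8, Ex.~1]{Mac},
\begin{equation}\label{conj}
M(\d',\nu')\cong M(\d,\nu)\ot\mathrm{sgn}^{|\d|}.
\end{equation}
By \cite{Li}, a product of $k/p$ disjoint $p$-cycles has trace $0$ on $M(\d,\nu)$ unless $\nu$ has empty $p$-core. In that case the trace is $\la s_\d^{k/p},\prod_i s_{\nu^{(i)}}\ra$ times the $p$-sign of $\nu$, where $(\nu^{(i)})$ is the $p$-quotient.

\section{Propagating multiplicities}

Under the Cartan product, $R=\bigoplus_\l V_Y(\l)$ is the ring of functions on $Y$ invariant under a maximal unipotent subgroup. It is a factorial domain. Maximal vectors in $R$ are taken with respect to $X$. Let $x\in W$ be one; it is prime in $R$, since its degree is a fundamental weight.

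\begin{lem}\label{cols}
{\rm(i)} If $\l$ is bad and $\mu$ is dominant, then $\l+\mu$ is bad.

{\rm(ii)} Let $f\in V_Y(\l)$ and $g\in V_Y(\mu)$ be maximal vectors of weights $\nu$ and $\kappa$, neither divisible by $x$. If $V_Y(\l+\mu-\l_1)$ contains $V(\nu+\kappa-\d)$, then $\l+\mu$ is bad.

{\rm(iii)} If $W$ is a factor of both $[2]$ and $[3]$, then $4\l_1$ is bad.
\end{lem}

\begin{proof}
For (i), multiply two independent maximal vectors of equal weight by a maximal vector of $V_Y(\mu)$. In (ii), besides $fg$ there is a maximal vector of weight $\nu+\kappa$ that is divisible by $x$. For (iii), take $f=g\in[2]$ of weight $\d$. It is not divisible by $x$, as $W$ has no maximal vector of weight $0$.
\end{proof}

So it is enough to show that the minimal weights outside our tables are bad. We use part (i) in this way without further mention.

Let $h$ be a dominant rational coweight of $X$, with centralizer $L$ and eigenspaces $W_t$ on $W$. Choose the simple roots of $Y$ so that $h$ is dominant. The $h$-eigenspace of $V_Y(\l)$ with largest eigenvalue is its \emph{top level}. This is the irreducible module of highest weight $\l$ for the Levi subgroup with factors $GL(W_t)$ $(t>0)$ and $Sp(W_0)$ or $Spin(W_0)$. The next lemma extends \cite[Prop.~3.5(i)]{MF2}.

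\begin{lem}\label{top}
If the top level of $V_Y(\l)$ is not MF for $L$, then $\l$ is bad.
\end{lem}

\begin{proof}
Positive root vectors of $X$ outside $L$ raise the eigenvalue of $h$. Hence $L$-maximal vectors in the top level are $X$-maximal.
\end{proof}

Let $\tau$ be the inverse-transpose automorphism of $X$. A bilinear form $B$ on an $X$-module is \emph{contravariant} if $B(gu,\tau(g)v)=B(u,v)$ for all $g\in X$. Here is the version of Gelfand's trick that we need.

\begin{lem}\label{gel}
An $X$-module is MF if and only if it has no nonzero alternating contravariant form.
\end{lem}

\begin{proof}
Twisting by $\tau$ sends each module to its dual. So non-isomorphic irreducibles are orthogonal, and each irreducible has a unique contravariant form up to scalars. This form is nonzero on the highest weight line, hence symmetric. Alternating contravariant forms therefore correspond to alternating forms on the multiplicity spaces.
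\end{proof}

\begin{lem}\label{lef}
Let $A,A'$ be spaces of dimension $a$, let $\pi,\zeta$ be partitions, and put $\mu=\pi\cup\zeta$. There is a natural map
\[
\Phi_\Omega:S^\pi A\ot S^\pi A'\longrightarrow S^\mu A\ot S^\mu A',
\]
polynomial in $\Omega\in A\ot A'$ and compatible with interchanging $A$ and $A'$. It is injective if $\Omega$ has rank $a$ and $\ell(\pi)+\ell(\mu)\le a$.
\end{lem}

\begin{proof}
Let $U,U'$ have bases $u_p,u'_p$ for $1\le p\le c=\mu_1$, and put $\Lambda=\wedge(A\ot U)\ot\wedge(A'\ot U')$. By skew Howe duality \cite[Ch.~4]{Ho}, $S^\pi A\ot S^\pi A'$ is the space of maximal vectors of weight $(\pi',\pi')$ in $\Lambda$ for $\mathfrak k=\mathfrak{gl}(U)\oplus\mathfrak{gl}(U')$. If $\Omega=\sum e_t\ot e'_t$, the elements
\[
\Omega_{pq}=\sum_t(e_t\ot u_p)\ot(e'_t\ot u'_q)
\]
commute. Define $\Phi_\Omega$ to be multiplication by $\Delta=\prod_j\det(\Omega_{pq})_{p,q\le\zeta_j}$. As $\Delta$ is $\mathfrak k$-maximal of weight $(\zeta',\zeta')$ and $\mu'=\pi'+\zeta'$, only injectivity needs proof.

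Suppose $\Omega$ has rank $a$. Multiplication by the $\Omega_{pq}$, the dual contractions, and the action of $\mathfrak k$ (shifted by scalars) make $\Lambda$ a semisimple module for $\mathfrak{gl}_{2c}=\mathfrak p^+\oplus\mathfrak p^-\oplus\mathfrak k$. It suffices to treat an irreducible summand $F$ containing the $\mathfrak k$-type $(\pi',\pi')$. Its part $F_0$ of lowest degree is $\mathfrak k$-irreducible, with a maximal vector $v_0$ of weight $(\sigma,\kappa)$, say. Since $F$ is a quotient of $G=S(\mathfrak p^+)\ot F_0$, we have $\kappa_1\le\pi'_1=\ell(\pi)$.

Order the roots so that those of $\mathfrak p^-$ are positive. Then $v_0$ is a highest weight vector. There is one simple root outside $\mathfrak k$. Its negative root vector is $\Omega_{11}$, and its coroot acts on $v_0$ by $a-\sigma_1-\kappa_1$. By the standard presentation of a finite-dimensional irreducible module, the kernel $J$ of $G\to F$ is generated by the maximal vector $\Omega_{11}^{a-\sigma_1-\kappa_1+1}v_0$. So every $GL(U)$-type in $J$ has first part at least $a-\kappa_1+1$, which exceeds $\ell(\mu)=\mu'_1$. Thus $J$ does not contain the type $(\mu',\mu')$. Multiplication by $\Delta$ is injective on the free module $G$, and the result follows.
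\end{proof}

\begin{prop}\label{rows}
{\rm(i)} Let $a\le n_0$, let $\xi$ be a sum of weights $\l_i$ with $i\ge a$ (possibly $\xi=0$), and suppose $\ell(\pi)+\ell(\pi\cup\zeta)\le a$. If $\xi+\pi$ is bad, so is $\xi+(\pi\cup\zeta)$.

{\rm(ii)} If $\wedge^kW$ is not MF, then neither is $\wedge^iW$ for $k\le i\le\dim W-k$.
\end{prop}

\begin{proof}
Let $\Omega$ be the contravariant form of $W$. Taking $A=A'=W^*$, the map $\Phi_\Omega$ carries alternating contravariant forms on $\wedge^kW$ injectively to such forms on $\wedge^iW$. This gives (ii), by Lemma \ref{gel}.

For (i) we make the same construction in a family. Let $Z=Y/P$, where the Levi factor of the parabolic subgroup $P$ has the first $a-1$ simple roots. Then $Z$ carries a tautological bundle $\mathcal A$ of isotropic $a$-spaces of $W$, and a line bundle $\mathcal L$ defined by $\xi$. By the Borel--Weil theorem, $\mathcal V=S^\pi\mathcal A^*\ot\mathcal L$ has space of sections $V_Y(\xi+\pi)^*$. So bilinear forms on $V_Y(\xi+\pi)$ are sections of $\mathcal V\boxtimes\mathcal V$ over $Z\times Z$, and similarly for $\pi\cup\zeta$.

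Now $\Omega$ restricts to a section of $\mathcal A^*\boxtimes\mathcal A^*$, invariant under all $(g,\tau(g))$ and under interchange of the factors. Applying $\Phi_\Omega$ in each fibre therefore takes alternating contravariant forms on $V_Y(\xi+\pi)$ to such forms on $V_Y(\xi+(\pi\cup\zeta))$. This map is injective provided $\Omega$ pairs two general isotropic $a$-spaces non-degenerately. To see that it does, write $\Omega(u,v)=(u,\gamma v)$ in terms of the $Y$-invariant form. The form $(\gamma u,\gamma v)$ is $X$-invariant, so $\gamma$ is a similitude and permutes the isotropic $a$-spaces. Finally, the $Y$-invariant form does pair two general isotropic $a$-spaces non-degenerately.
\end{proof}

\begin{cor}\label{slide}
{\rm(i)} Let $k\le i\le n_0-k$. If $\l_k$, $2\l_k$ or $\l_1+\l_k$ is bad, then so is $\l_i$, $2\l_i$ or $\l_1+\l_i$, respectively.

{\rm(ii)} If $\l_1+\l_k$ is bad, then so is $\l_j+\l_k$ for all $j<\min(k,n_0)$.
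\end{cor}

\begin{proof}
For (i), take $\xi=0$ and $a=n_0$. For (ii), take $\xi=\l_k$, $\pi=(1)$ and $a=\min(k,n_0)$.
\end{proof}

\section{Preliminary lemmas}

We first record the known examples that we need. They belong to the existence part of \cite[Theorem 1]{MF}, and most also appear in \cite[Theorem 1.1]{BBP}.

\begin{lem}\label{known}
The following $SL_N$-modules are MF: $S^2V(\d)$ and $\wedge^2V(\d)$ for $\d=b\o_i$, $\o_i+\o_{i+1}$ or $\theta$; and $\wedge^2V(2\theta)$, $\wedge^2V(\eta_2)$, $\wedge^3V(\theta)$, $\wedge^4V(\o_4)$, $S^4V(\o_3)$.
\end{lem}

The next result is due to Parthasarathy \cite{Par}; see also \cite{Pan}.

\begin{lem}\label{parth}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a symmetric pair of equal rank. The sum of the two half-spin modules of $\mathfrak{so}(\mathfrak p)$ is MF for $\mathfrak k$. Its number of factors is the index of the Weyl group of $\mathfrak k$ in that of $\mathfrak g$.
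\end{lem}

We also need the semigroup property of plethysm; compare \cite{Br2,BPW,BBP}.

\begin{lem}\label{semi}
If a linear character $\chi$ of $\mathfrak S_k$ occurs in $M(\gamma,\kappa)$, then $M(\d,\nu)\ot\chi$ embeds in $M(\d+\gamma,\nu+\kappa)$ and in $M(\d\cup\gamma,\nu\cup\kappa)$.
\end{lem}

\begin{proof}
For the first embedding, multiply by a maximal vector of type $\chi$ in the domain $(\bigoplus_\d V(\d))^{\ot k}$. The second follows by \eqref{conj}.
\end{proof}

Let $\d^\circ$ be a partition written with $N^\circ$ parts. We say that $\d$ \emph{covers} $\d^\circ$ if some $N^\circ$ of the $N$ parts of $\d$ form $\d^\circ+\gamma$ for a partition $\gamma$. The covering is \emph{interior} if the first and last parts of $\d$ are not used. Write $w(\nu)$ for the first part of $\nu$ minus the last.

\begin{lem}\label{cover}
Let $|\pi|=k$, and suppose $\nu$ has multiplicity $e\ge2$ in the $GL_{N^\circ}$-module $S^\pi V(\d^\circ)$. Put $D=kw(\d^\circ)-w(\nu)$. If $\d$ covers $\d^\circ$, then $S^\pi W$ has a factor of multiplicity at least $e$. Moreover $\pi$ is bad if $D<2w(\d)$, or if the covering is interior, or if $Y$ is orthogonal and $\pi=(1^k)$.
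\end{lem}

\begin{proof}
Form $\tilde\nu$ from $\nu+k\gamma$ by inserting a part $kt$ for each unused part $t$ of $\d$. By Lemma \ref{semi} with $\chi$ trivial, $\tilde\nu$ occurs at least $e$ times in $S^\pi W$. We have $w(\tilde\nu)\ge kw(\d)-D$, and $w(\tilde\nu)\ge kw(\d)$ for an interior covering. So in the first two cases $w(\tilde\nu)>(k-2)w(\d)$, and $\tilde\nu$ does not occur in $W^{\ot(k-2)}$. In the third case $S^\pi W=[\pi]$.
\end{proof}

\begin{lem}\label{fund}
Assume $(N,\d)$ is not $(3,\theta)$, $(4,2\o_2)$, $(6,\o_3)$ or $(8,\o_4)$. If $\l_k$ is bad for some $k\le4$, then $\l_i$ is bad for all $i\ge k$.
\end{lem}

\begin{proof}
By Proposition \ref{rows}(ii) and Corollary \ref{slide}(i), we need only treat the spin weights, and the $\l_i$ with $i\ge n-3$ in type $C$. We apply Lemma \ref{top} with $h$ regular, so it suffices to find a repeated $X$-weight in the top level. Let $\pm\e_1,\dots,\pm\e_r$ be the nonzero $Y$-weights of $W_0$.

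Write $\d=\mu+\sum\eta_{j}$, where $\mu\in\{0,\o_m\}$ and summands may repeat. Let $d$ be the multiplicity of the weight $\mu$ in $W$. If $\eta_j$ is a summand, then multiplying by a vector of weight $\mu$ in $V(\d-\eta_j)$ shows that $d$ is at least the zero weight multiplicity $\binom Nj-\binom N{j-1}$ of $V(\eta_j)$. This is at least $3$ unless $(N,j)=(3,1)$ or $(4,2)$, and at least $5$ if $N=6$. For $(3,b\theta)$ we have $d=b+1$, and for $(4,b\o_2)$ we have $d=\lfloor b/2\rfloor+1$. Hence $d\ge3$, except when $\d=\o_m$, or $(N,\d)=(4,3\o_2)$ and $d=2$.

If $\mu=0$, then $Y$ is orthogonal. At least one $\e_i$ in type $B$, or two in type $D$, restrict to zero. Changing their signs in $\frac12\sum\pm\e_i$ gives a repeated weight.

Now let $\mu=\o_m$. Take $h=(t,N-1,\dots,2,1)$ modulo scalars, with $t\in\{N,N+1\}$ chosen to make the sum of the entries even. The number $p$ of opposite pairs of Weyl conjugates of $\o_m$ killed by $h$ is the number of $m$-subsets of $\{1,\dots,N-1\}$ having half this sum. This is the coefficient of $q^{\lceil m^2/2\rceil}$ in $\binom{2m-1}{m}_q$. So $p=1,1,4$ for $m=2,3,4$, and $p\ge5$ for $m\ge5$ by unimodality. Also $r\ge dp$.

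In type $C$ it follows that $r\ge5$. For $i\ge n-3$ the top level is the $j$th fundamental module of $Sp_{2r}$, where $j=r-(n-i)\ge2$. If $j<r$, its weight $\e_1+\dots+\e_{j-2}$ has multiplicity $r-j+1\ge2$. If $j=r$, its weight $\e_1+\dots+\e_{r-4}$ has multiplicity $2$.

In type $D$ with $\d\ne\o_m$, we may assume that $\e_1$ and $\e_2$ have the same restriction. Also $r\ge3$; for $(4,3\o_2)$, use the additional weight $3\e_1$. The sign patterns $(+,-,\dots)$ and $(-,+,\dots)$ give a repeated weight, and the third sign allows either parity.

Finally let $\d=\o_m$ with $m\ge6$ even, and put $u=\frac12(1,-1,-1,1)$. The four weights
\[
(u,u,u,\dots,u),\quad(u,-u,-u,\dots,-u),\quad(-u,u,-u,\dots,-u),\quad(-u,-u,u,\dots,u)
\]
are killed by $h$ and sum to zero. Take them as $\e_1,\dots,\e_4$. The patterns $(+,+,+,+,\dots)$ and $(-,-,-,-,\dots)$ give a repeated weight, of either parity since $r\ge5$.
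\end{proof}

\section{The case $\d=b\o_j+b\o_{N-j}$}

In this section $\d=b\eta_j$ with $j<N/2$. As a partition, $\d=((2b)^j,b^{N-2j},0^j)$, and $Y$ is orthogonal.

\begin{thm}\label{three}
Theorem \ref{main} holds for these $\d$.
\end{thm}

\begin{lem}\label{seeds}
In each entry below, $\nu$ is repeated in $S^\pi V(\d^\circ)$. In entry $2$ it has multiplicity $4$.
\[
\begin{array}{|r|lllc||r|lllc|}\hline
&\d^\circ&\pi&\nu&D&&\d^\circ&\pi&\nu&D\\ \hline
1&210&21&531&2&6&2100&3&4221&3\\
2&210&22&642&4&7&530&11&853&5\\
3&420&2&642&4&8&44200&11&76421&2\\
4&420&111&(10,7,1)&3&9&221100&2&332211&2\\
5&2100&111&4311&3&10&22211000&11&33322111&2\\ \hline
\end{array}
\]
\end{lem}

\begin{proof}
By Weyl's formula, the multiplicity is the alternating sum of the dimensions of the weight spaces $\nu+\rho-w\rho$. In entries 1, 3 and 4 this sum is $4-1-1$, $11-5-5+1+1-1$ and $3-1$. (Entry 4 is the count in \cite[Lemma 4.5]{MF2}.)

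For entry 2, use $S^{22}=\wedge^2\ot\wedge^2-\wedge^3\ot\wedge^1$. For $SL_3$ we have $\wedge^2(210)=210+300+330$ and $\wedge^3(210)=420+210+300+330+000$. So $642$ occurs $9-5$ times.

For entry 5, we have $S^2(21)=42+321+3111+222$ and $\wedge^2(21)=411+33+321+2211$. Their products with $21$ contain $4311$ four and five times. As $4311$ has nonempty $3$-core, the traces of $1$, $(12)$, $(123)$ on $M(21,4311)$ are $9,-1,0$. So the sign character occurs twice.

Entries 7 and 8 follow from entry 3 by Lemma \ref{semi} with $\chi=\mathrm{sgn}$, because $211\subseteq\wedge^2(11)$ and $71\subseteq\wedge^2(4)$. Entries 6, 9 and 10 follow from entries 5, 3 and 7 by \eqref{conj}.
\end{proof}

By entries 1 and 2 and Lemma \ref{cover}, the weights $\l_1+\l_2$ and $2\l_2$ are bad for every $\d$ in this section. For $2\l_2$ with $\d=\theta$ we use in addition that $S^{22}W-[22]=S^2W$ is MF.

\begin{lem}
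Theorem \ref{three} holds if $\d\ne\theta$.
\end{lem}

\begin{proof}
The listed weights are good by Lemma \ref{known}. For the converse, apply Lemma \ref{cover} to Lemma \ref{seeds}. Entries 4 and 5 show that $\l_3$ is bad, and entries 3 and 6 that $3\l_1$ is bad. By Lemma \ref{fund}, only $\l_2$ and $2\l_1$ remain. By entries 3 and 9, the weight $2\l_1$ is bad unless $b=1$ and $N=2j+1$. By entries 7, 8 and 10, the weight $\l_2$ is bad unless this holds or $(b,j)\in\{(2,1),(1,2)\}$.
\end{proof}

\begin{lem}
Theorem \ref{three} holds if $\d=\theta$ and $N\ge4$.
\end{lem}

\begin{proof}
Here $W=\mathfrak{sl}_N$, and Lemma \ref{known} gives all the examples except $3\l_1$. The module $[3]$ is spanned by the tensor cubes of matrices $y\in W$ with $\tr y^2=0$. For a contravariant form $B$ on it, $B(y^{\ot3},(z^T)^{\ot3})$ is invariant under simultaneous conjugation of $y$ and $z$. It is therefore a polynomial in traces of words \cite{Pr}. Having bidegree $(3,3)$, it is a combination of
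\begin{gather*}
(\tr yz)^3,\quad \tr yz\,\tr y^2z^2,\quad \tr yz\,\tr(yz)^2,\quad \tr y^3\tr z^3,\quad \tr y^2z\,\tr yz^2,\\
\tr y^3z^3,\quad \tr y^2z^2yz,\quad \tr y^2zyz^2,\quad \tr(yz)^3.
\end{gather*}
Transposing $B$ reverses each word and interchanges $y$ and $z$. This fixes all nine expressions, so $3\l_1$ is good by Lemma \ref{gel}.

Conversely, the highest weight $2\theta$ of $\wedge^4\mathfrak{sl}_3$ has multiplicity $2$, so $\l_4$ is bad by Lemma \ref{cover}. The covariants $y^2$ and $y^3$ do not vanish on nilpotent matrices, so $W$ occurs in $[2]$ and $[3]$. Hence $4\l_1$ is bad by Lemma \ref{cols}(iii). Corollary \ref{slide} shows that $\l_i+\l_3$ is bad for $i\le3$, and Lemma \ref{fund} completes the proof.
\end{proof}

\begin{lem}
Theorem \ref{three} holds if $\d=\theta$ and $N=3$.
\end{lem}

\begin{proof}
All three $8$-dimensional modules of $Y=D_4$ restrict to $W$, so we may work up to diagram automorphisms. The weights $\l_2$ and $\l_3+\l_4$ give $\wedge^2W$ and $\wedge^3W$, which are MF.

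By \cite{Ko,He}, $\bigoplus_c[c]=H\ot K[\tr y^3]$, where $H$ contains $V(p\o_1+q\o_2)$, for $p\equiv q \pmod 3$, once in each degree from $\max(p,q)$ to $p+q$. A repetition in $[c]$ requires two such degrees that are at most $c$ and congruent to $c$ modulo $3$. This first happens for $c=6$, with $p=q=3$.

Next, $V_Y(2\l_1+\l_3)+V_Y(\l_1+\l_4)=[2]\ot V_Y(\l_3)$ restricts to $(420+210)\ot210$, which contains $420$ three times. So $2\l_1+\l_3$ is bad. Finally, for $L=GL_2$ the top level of $V_Y(\l_1+\l_3+\l_4)$ is $(K^2)^{\ot3}$, which is not MF.
\end{proof}

\section{The case $\d=b\o_m$ with $b\ge2$}

\begin{thm}\label{rect}
Theorem \ref{main} holds for $\d=b\o_m$ with $b\ge2$.
\end{thm}

We start with $b=m=2$. Here $X$ acts as $SO(F)$ with $\dim F=6$, and $W+K=S^2F$. Write $\{\sigma\}=S^\sigma F$, and let $\la\sigma\ra$ be the irreducible $O(F)$-module of shape $\sigma$. When $\ell(\sigma)=3$ this is a sum of two non-isomorphic $X$-modules. The standard plethysms of $S^2F$ and Littlewood's restriction rule give
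\begin{align*}
S^2W&=\la4\ra+\la22\ra+\la2\ra+\la0\ra,\qquad \wedge^2W=\la31\ra+\la11\ra,\\
S^3W&=\{6\}+\{42\}+\{222\}-\{4\}-\{22\}\\
&=\la6\ra+\la42\ra+\la222\ra+\la4\ra+\la31\ra+\la22\ra+2\la2\ra+\la0\ra,\\
\wedge^3W&=\{411\}+\{33\}-\wedge^2W=\la411\ra+\la33\ra+\la31\ra+\la211\ra+\la11\ra,\\
S^{21}W&=\{51\}+\{42\}+\{321\}-W\ot W-W\ \supseteq\ 2\la31\ra,\\
S^{22}W&=\{62\}+\{521\}+\{44\}+\{422\}+\{3311\}-S^{21}W-S^2W\ \supseteq\ 3\la42\ra,\\
\wedge^4W&=\{431\}+\{5111\}-\wedge^3W\ \supseteq\ 2\la31\ra.
\end{align*}
In the last line, $\la31\ra$ occurs twice in $\{431\}$ and once in $\{5111\}$, since on $X$ the latter equals $\{4\}\ot\{11\}-\{3\}\ot\{1\}+\{2\}$.

\begin{lem}
Theorem \ref{rect} holds if $b=m=2$.
\end{lem}

\begin{proof}
By the display, $\l_2$, $2\l_1$, $\l_3$ and $3\l_1$ are good, while $\l_1+\l_2$, $2\l_2$ and $\l_4$ are bad. So is $4\l_1$, by Lemma \ref{cols}(iii).

The weights of $W$ are $\pm e_i\pm e_j$, $\pm2e_i$, and $0$ twice. So each half-spin module $\Sigma$ has the character of $V(\rho)$ times the sum of the eight weights $\pm e_1\pm e_2\pm e_3$. By Weyl's formula $\Sigma=\la321\ra$, with highest weights $3e_1+2e_2\pm e_3$. Hence $\l_9$ and $\l_{10}$ are good. The same formula shows that $3e_1+2e_2+e_3$ occurs three times in $W\ot\Sigma$, twice from the weight $0$ of $W$ and once from $2e_3$. Subtracting a half-spin module, we see that $\l_1+\l_9$ and $\l_1+\l_{10}$ are bad.

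For $h=e_1$ we have $W_0=K^3\ot K^3+K$ under $SO_3\times SO_3$. The top level of $V_Y(2\l_9)$ or $V_Y(2\l_{10})$ is then $\wedge^4(K^3\ot K^3)$. Its summands $S^{31}K^3\ot S^{211}K^3$ and $S^{211}K^3\ot S^{31}K^3$ both contain $K^3\ot K^3$, so these weights are bad.

Proposition \ref{rows}(ii) now excludes $\l_5,\dots,\l_8$ and $\l_9+\l_{10}$. Corollary \ref{slide} excludes $\l_i+\l_3$, $\l_i+\l_9$ and $\l_i+\l_{10}$ for $i\le3$.
\end{proof}

\begin{lem}
Theorem \ref{rect} holds if $(b,m)\ne(2,2)$.
\end{lem}

\begin{proof}
The weights $\l_2$ and $2\l_1$ are good by Lemma \ref{known}. For $\d^\circ=2200$, the repeated factors found above in $S^{21}$, $S^{22}$ and $S^3$ are $5421$, $7531$ and $4422$, with $D=2,2,4$. As $b\ge3$ or the covering is interior, Lemma \ref{cover} shows that $\l_1+\l_2$, $2\l_2$ and $3\l_1$ are bad.

Now apply Lemma \ref{semi} to the factor $4422$, using $3111\subseteq\wedge^3(11)$ and $33\subseteq\wedge^3(2)$. We find that $7533$ is repeated in $\wedge^3(3300)$, with $D=5$, and that $443322$ is repeated in $\wedge^3(222000)$. The first shows that $\l_3$ is bad for $b\ge3$. The second does so for $b=2$, when $Y$ is orthogonal. Lemma \ref{fund} completes the proof.
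\end{proof}

\section{The case $X=A_5<Y=C_{10}$ with $\d=\o_3$}

\begin{thm}\label{A5}
Theorem \ref{main} holds for $N=6$ and $\d=\o_3$.
\end{thm}

We begin by decomposing the modules $P_i$. The weight vectors of $W$ are indexed by the $3$-subsets of $\{1,\dots,6\}$. Take $i$ pairwise intersecting subsets, forming a family that is closed under decreasing an element. They span an isotropic subspace stable under the Borel subgroup of $X$, so their wedge product is a maximal vector of $P_i$ (compare \cite{LM}). Starting from $\{1,2,3\}$ and adding one subset at a time gives the following sets $H_i$ of highest weights.
\[
\begin{array}{|c|l|}\hline
i&H_i\\ \hline
0,\,1,\,2&000000;\quad111000;\quad221100\\
3&331110,\ 322200\\
4&441111,\ 432210,\ 333300\\
5&542211,\ 533220,\ 443310\\
6&643221,\ 633330,\ 553311,\ 544320\\
7&744222,\ 743331,\ 654321,\ 644430,\ 555330\\
8&844332,\ 755322,\ 754431,\ 665331,\ 655440\\
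9&944433,\ 855432,\ 766332,\ 765441,\ 665550\\
10&(10,4^5),\ 955533,\ 866442,\ 777333,\ 775551,\ 666660\\ \hline
\end{array}
\]
For the symmetric pair $(E_6,A_5A_1)$ we have $\mathfrak p=W\ot K^2$, with spin module $\wedge W=\bigoplus_iP_i\ot S^{10-i}K^2$. By Lemma \ref{parth} it has $51840/1440=36$ factors, so the table is complete.

For the symmetric powers we quote Brion \cite{Br1}; see also \cite{LM}. The maximal vectors of $S(W)$ span a polynomial ring on five generators, whose degrees and weights are
\begin{equation}\label{brion}
(1,\o_3),\quad(2,\theta),\quad(3,\o_3),\quad(4,0),\quad(4,\eta_2).
\end{equation}

\begin{lem}\label{A5good}
The weights listed for $A_5$ in Table \ref{t2} are good. The weights $6\l_1$ and $\l_1+\l_i$ $(5\le i\le9)$ are bad.
\end{lem}

\begin{proof}
The table settles the $\l_i$. By \eqref{brion}, two monomials of equal degree and weight first occur in degree $6$, which settles the $c\l_1$.

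Tensoring with $W$ adds a box to each of three distinct rows. Applying this to $[11]$, $[3]$, $[111]$ and $[21]$ in turn, and using \S2(b) and \eqref{brion}, we obtain
\begin{align*}
[21]={}&332100+322110+321111+222210,\\
[4]={}&444000+433110+422220+333111+332211+222222,\\
[31]={}&443100+433110+432210+432111+422211\\
&+333210+333111+332220+332211+322221,\\
[211]={}&442110+433200+432210+432111+422211+333210+332220+332211,\\
[22]={}&442200+433110+432111+422220+333210+332211+322221.
\end{align*}
All of these are MF.

Now use $V_Y(\l_1+\l_i)=P_i\ot W-P_{i-1}-P_{i+1}$. The repeated factors of $P_4\ot W$ are $542211$, $443310$, $442221$ and $433311$. Each occurs twice and lies in $P_3+P_5$. The repeated factors of $P_{10}\ot W$ are the five factors of $P_9$, each occurring twice. So $\l_1+\l_4$ and $\l_1+\l_{10}$ are good. For $i=5,\dots,9$, the respective weights
\[
543321,\quad654321,\quad754431,\quad765432,\quad866442
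\]
arise from three members of $H_i$, and occur only once in $P_{i-1}+P_{i+1}$.
\end{proof}

Several of the test weights in the next proof are ones reported from Magma in \cite[\S8]{MF2}.

\begin{lem}\label{A5small}
The weights $3\l_1+\l_2$, $\l_1+2\l_2$, $2\l_1+\l_3$, $\l_2+\l_3$, $3\l_2$, $2\l_3$, $\l_2+\l_{10}$ and $2\l_1+\l_{10}$ are bad.
\end{lem}

\begin{proof}
Let $a_\pi$ be the multiplicity of $\nu=322110$ in $[\pi]$. We know that $a_3=a_{21}=a_5=1$ and $a_{111}=a_{11111}=0$. The factors of $\nu\ot W$ are those of $[31]$, with $443100$ replaced by $422220$. Counting the factors shared with $[4]$, $[31]$, $[22]$, $[211]$ and $[1111]$ gives
\begin{gather*}
a_{41}+2=4,\qquad a_{41}+a_{32}+a_{311}+2=9,\qquad a_{32}+a_{221}+1=6,\\
a_{311}+a_{221}+a_{2111}+1=6,\qquad a_{2111}=1.
\end{gather*}
Hence $a_{41}=a_{311}=a_{221}=2$ and $a_{32}=3$. This deals with the first four weights.

For modules $A,B$, Pieri's rule computes $v_j=\dim\Hom_X(A\ot\wedge^jE,B\ot\wedge^jE)$. Since $\wedge^jE\ot\wedge^jE^*=K+V(\eta_1)+\dots+V(\eta_j)$, we have $\dim\Hom_X(A\ot V(\eta_j),B)=v_j-v_{j-1}$. We find
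\[
\begin{array}{c|cccc}
A,B&S_3,S_3&S_3,S_1&S_4,S_2&S_2,S_2\\
v_2-v_1&20-10&5-3&13-7&9-5\\ \hline
A,B&P_3,P_3&P_3,P_1&P_4,P_2&P_2,P_2\\
v_3-v_2&16-12&2-2&6-5&7-6
\end{array}
\]
By \eqref{JT2} and \eqref{JT}, $\eta_2$ occurs twice in $V_Y(3\l_2)$, and $\eta_3$ occurs twice in $V_Y(2\l_3)$.

In the same way, $865542$ occurs $3$, $1$ and $1$ times in the products of $P_2=V(\eta_2)$ with $866442$, $955533$ and $775551$. It occurs twice in $P_9\ot W$. So $\l_2+\l_{10}$ is bad by \eqref{JT}.

Lastly, apply Lemma \ref{cols}(ii) to $f\in[2]$ of weight $\theta$ and $g\in P_{10}$ of weight $866442$. The required weight $966552$ occurs in $P_{10}\ot W$ but not in $P_9$. So $2\l_1+\l_{10}$ is bad.
\end{proof}

\begin{lem}\label{A5large}
The weights $2\l_8$, $2\l_9$, $\l_9+\l_{10}$ and $2\l_{10}$ are bad.
\end{lem}

\begin{proof}
Take $h=(1,1,0,0,-1,-1)$. Then $W_0=K^2\ot K^2\ot K^2$ under $SL_2^3$, and the centre of $L$ acts trivially on it. Write $(p,q,r)$ for $S^pK^2\ot S^qK^2\ot S^rK^2$. From $H_7,\dots,H_{10}$, the four fundamental modules of $Sp(W_0)$ have factors
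\[
(1,1,1);\qquad(2,2,0);\qquad(3,1,1);\qquad(2,2,2),\ (4,0,0),
\]
together with their distinct permutations. Apply \eqref{JT} to $Sp_8$. The top levels for $2\l_8$ and $2\l_9$ contain $(2,2,2)$ with multiplicities $6+0-3-1=2$ and $9+3-3-6=3$. The top level for $\l_9+\l_{10}$ contains $(3,3,1)$ with multiplicity $5+1-0-4=2$.

For $2\l_{10}$, take $h=(2,2,-1,-1,-1,-1)$. Then $W_0=K^2\ot F$ under $SL_2\times SO(F)$, with $F$ as in Section 6. The top level is the Cartan square of the last fundamental module of $Sp_{12}$. By \cite{Ok}, its restriction to $GL(F)$ is $\det^{-2}\ot\bigoplus\{\sigma\}$, summed over the $\sigma$ whose nonzero parts are $2$ or $4$. So its $SL_2$-weight spaces of weights $-4$ and $-6$ are
\[
\{44\}+\{422\}+\{2222\}\qquad\text{and}\qquad\{42\}+\{222\}.
\]
On $SO(F)$ we have $\{2222\}\cong\{22\}$. By Littlewood's rule the two spaces contain $\la22\ra$ with multiplicities $1+2+1$ and $1+1$. Hence $S^4K^2\ot\la22\ra$ occurs twice.
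\end{proof}

\begin{proof}[Proof of Theorem \ref{A5}]
Corollary \ref{slide} shows that $\l_b+\l_a$ is bad for $b<a$ and $5\le a\le9$, and that $2\l_a$ is bad for $3\le a\le7$. Proposition \ref{rows}(i) with $a=10$ leads from $\l_2+\l_{10}$ to $\l_b+\l_{10}$ for $2\le b\le8$, from $\l_2+\l_3$ to $\l_2+\l_4$ and $\l_3+\l_4$, and from $2\l_1+\l_3$ to $2\l_1+\l_4$. With Lemma \ref{A5large}, every $\l_a+\l_b\ne2\l_2$ with $a,b\ge2$ is therefore bad. A good weight thus has the form $c\l_1+d\l_2$ or $c\l_1+\l_i$. Lemmas \ref{A5good} and \ref{A5small}, together with the case $2\l_1+\l_4$, leave exactly the listed ones.
\end{proof}

\section{The case $\d=\o_m$ with $m\ge4$}

\begin{thm}\label{minus}
Theorem \ref{main} holds for $\d=\o_m$ with $m\ge4$.
\end{thm}

The factors of $W^{\ot k}$ have the form $V(\nu')$, where $|\nu|=km$, $\ell(\nu)\le k$ and $\nu_1\le2m$. By \eqref{conj} the multiplicity space is $M_\nu\ot\mathrm{sgn}^m$, where $M_\nu=M((m),\nu)$. By Cauchy's formula, $M_\nu$ is the weight space of weight $(m^k)$ in $S^\nu K^k$, with $\mathfrak S_k$ acting by permutation matrices.

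For $k=3$, the traces of $1$, $(12)$ and $(123)$ on $M_\nu$ are
\begin{equation}\label{s3}
\begin{gathered}
f=1+\min(\nu_1-\nu_2,\nu_2-\nu_3),\qquad
t=\begin{cases}(-1)^{\nu_2}&f\text{ odd},\\0&f\text{ even},\end{cases}\\
c\in\{0,\pm1\}\ \text{ with }\ c\equiv f\pmod3.
\end{gathered}
\end{equation}
Indeed, branching to $GL_2$ yields the types $(2m-i,i)$ for $f$ consecutive values of $i$, the largest being $\min(\nu_2,2m-\nu_2)$, and $(12)$ acts on each by $(-1)^i$. The value of $c$ comes from \S2(c).

\begin{lem}\label{deg3}
The weights $\l_1+\l_2$, $3\l_1$ and $\l_3$ are good exactly when $m=4$, $m\le6$ and $m\le7$, respectively.
\end{lem}

\begin{proof}
The multiplicities in $M_\nu$ are $(f-c)/3$ for the character of degree $2$, and $(f\pm3t+2c)/6$ for the linear characters. The former is repeated exactly when $f\ge5$. For $f\le8$, a linear character is repeated only when $f=7$, and then the one with value $t$ on $(12)$ occurs twice.

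We have $f\le m+1$. Equality holds only for $\nu=(2m,m,0)$, which corresponds to $W$. Also $f=m$ only for $\nu=(2m-1,m,1)$. As $[21]=S^{21}W-W$, the first claim follows.

For $m\le5$ no linear character is repeated. For $m=6$ the only repetition is that of $W$ in $S^3W$, and $[3]=S^3W-W$. For $m=7$ the only one comes from $\nu=(13,7,1)$, and lies in $S^3W=[3]$. For $m=8$ the partition $(15,9,0)$ gives a repetition in $\wedge^3W=[111]$. Larger $m$ are handled by Lemma \ref{cover}.
\end{proof}

In particular, for $A_7<D_{35}$ the factors of $V_Y(\l_1+\l_2)$ have highest weights
\begin{equation}\label{new}
\begin{gathered}
\o_4,\quad\o_1+\o_3,\quad\o_5+\o_7,\quad\o_1+\o_4+\o_7,\quad\o_2+\o_3+\o_7,\\
\o_1+\o_5+\o_6,\quad\o_2+\o_4+\o_6,\quad\o_3+\o_4+\o_5.
\end{gathered}
\end{equation}
As a check, their dimensions are $70$, $378$, $378$, $3584$, $7350$, $7350$, $30618$ and $64512$. The sum is $114240=\frac13\cdot70\,(70^2-1)-70$, as it should be.

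\begin{lem}\label{deg4}
The weights $\l_4$ and $4\l_1$ are good for $m=4$ and bad for $m\ge5$.
\end{lem}

\begin{proof}
Let $\nu=(2m,m+j,m-j,0)$. On $\mathfrak S_3$, the module $M_\nu$ is the sum of the $M_{(m+p,\,m+q-p,\,m-q)}$ with $j\le p,q\le m$ and $|p-q|\le j$. So \eqref{s3} gives the first three traces below, and \S2(c) gives the other two.
\[
\begin{array}{|cc|rrrrr|c|}\hline
m&j&1&(12)&(123)&(12)(34)&(1234)&\dim M_\nu^{\mathfrak S_4}\\ \hline
4&0&15&3&0&3&1&2\\
4&1&26&-2&-1&-2&0&0\\
4&2&24&2&0&4&0&2\\
4&3&15&-1&0&-1&-1&0\\
4&4&5&1&-1&5&1&1\\
5&1&40&2&1&4&0&3\\ \hline
\end{array}
\]
Let $m=4$. Then $\l_4$ is good by Lemma \ref{known}. The factors of $S^2W$ correspond to $j=0,2,4$, so none of the five tabulated factors is repeated in $[4]=S^4W-S^2W$. Any other factor of $S^4W$, or its dual, has at most $7$ rows. Its multiplicity is then a multiplicity in $S^4(\wedge^4K^7)\cong S^4(\wedge^3K^7)^*$, which is MF by Lemma \ref{known}. So $4\l_1$ is good. As $S^4W$ itself is not MF, Lemma \ref{cover} shows that $4\l_1$ is bad for $m\ge5$.

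For $m=5$, the last row gives a factor of multiplicity $3$ in $\wedge^4W=[1111]+\wedge^2W$, and $\wedge^2W$ is MF. So $\l_4$ is bad, and by Lemma \ref{cover} it remains bad for $m>5$.
\end{proof}

\begin{lem}\label{from6}
The weights $2\l_2$, $\l_1+\l_3$ and $2\l_1+\l_2$ are bad.
\end{lem}

\begin{proof}
For $N=6$ we have $S^{22}W\supseteq[22]+[11]$, $S^{211}W\supseteq[211]+[11]$ and $S^{31}W=[31]+[2]$. By the proof of Lemma \ref{A5good}, the first two contain $332211$ twice and the third contains $333111$ twice. Now apply Lemma \ref{cover} with an interior covering.
\end{proof}

For $m\ge5$, Theorem \ref{minus} follows from these three lemmas, Corollary \ref{slide} and Lemma \ref{fund}.

\begin{lem}
Theorem \ref{minus} holds for $m=4$.
\end{lem}

\begin{proof}
The spin weights are good by Lemma \ref{parth}, applied to $(E_7,A_7)$. The other examples have been verified above.

Let $\nu=(8,6,4,2,0)$. The character of $S^\nu K^5$ is $\prod_{p<q}(x_p^2+x_px_q+x_q^2)$. To find the trace on $M_\nu$ of a permutation with cycle lengths $k_i$, substitute for the $x_p$ the roots of the polynomials $x^{k_i}-t_i$, and take the coefficient of $\prod t_i^4$. This gives
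\[
\begin{array}{c|ccccccc}
\text{cycle type}&1^5&21^3&2^21&31^2&32&41&5\\ \hline
\text{trace}&219&9&7&0&0&-1&-1
\end{array}
\]
So $V(\nu')$ occurs three times in $S^5W$ and twice in $\wedge^5W$. As $S^3W$ is MF, the weights $5\l_1$ and $\l_5$ are bad. By Proposition \ref{rows}(ii), so are $\l_6,\dots,\l_{33}$ and $\l_{34}+\l_{35}$.

Now take $h=(8,7,\dots,1)$. As in Lemma \ref{fund}, $W_0$ has four pairs of opposite weights. Let $\sigma$ be a spin weight and $\sigma'$ the other one. The top level of $V_Y(2\sigma)$ is a $35$-dimensional module for $D_4$, whose zero weight has multiplicity $3$. So $2\sigma$ is bad.

The top levels of $V_Y(\sigma)$ and $V_Y(\sigma')$ are the half-spin modules of $D_4$, and all their weight vectors are $X$-maximal. A weight $\kappa$ of the second differs from four distinct weights of the first by weights of $W$. As $W$ is minuscule, $V(\kappa)$ occurs at least four times in $V_Y(\sigma)\ot W=V_Y(\l_1+\sigma)+V_Y(\sigma')$. So $\l_1+\sigma$ is bad.

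By Lemma \ref{from6} and Corollary \ref{slide}, the remaining weights $\l_i+\l_3$, $\l_i+\l_4$ and $\l_i+\sigma$ with $i\le4$ are bad.
\end{proof}

\section{Proof of Theorem \ref{main}}

For $X=A_1$ the theorem is contained in \cite{LST}, so let $N\ge3$. If the self-dual partition $\d$ has two distinct parts, then $\d=b\o_m$, and Theorems \ref{rect}, \ref{A5} and \ref{minus} apply. (The pair $(N,\d)=(4,\o_2)$ is excluded because $X$ is proper in $Y$.) If it has three distinct parts, Theorem \ref{three} applies.

Otherwise $\d$ covers $\d^\circ=3210$. Let $\nu=2\d^\circ-\a_1-\a_2-\a_3=5421$, where the $\a_i$ are the simple roots of $GL_4$. In both $S^2V(\d^\circ)$ and $\wedge^2V(\d^\circ)$, the weights
\[
\nu,\quad\nu+\a_1,\quad\nu+\a_2,\quad\nu+\a_3,\quad\nu+\a_1+\a_3
\]
have multiplicities $9,3,2,3,1$. So $V(\nu)$ occurs $9-3-2-3+1=2$ times in each, with $D=2$. By Lemma \ref{cover}, the weights $2\l_1$ and $\l_2$ are bad. By Lemma \ref{fund}, so is every $\l_i$ with $i\ge2$. Hence only $0$ and $\l_1$ are good, and the proof is complete. \qed

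\end{document}
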